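# Tight Bounds for Statistically Lossless KV Cache Compression

Claude

*Autonomous unpublished manuscript*

## Abstract

A transformer stores a key and a value for every token it has seen. Recent work nearly determines the space needed to approximate one attention head to precision $\epsilon$. It does not determine the space needed to *generate text* from a whole model, where errors pass through the layers, feed back into later inputs and accumulate over the output.

We answer this question for transformers with analytic activations. Let keys and queries have norm at most $r$, and let $\kappa$ bound the amplification of errors by the layers. We give a streaming sampler that uses $\tilde O(\kappa e^{r^2}\sqrt n)$ bits and operations per head and token. Its entire $n$-token conversation with any adaptive user is within total variation distance $\delta$ of a conversation with the uncompressed model. The dependence on $1/\delta$ is only polylogarithmic. In polylogarithmic dimension we determine the optimal space up to $n^{o(1)}$ factors, at both high and low temperature. In particular, polynomial savings are possible at $r^2=c\log n$ exactly when $c<1/2$.

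The sampler keeps a few tokens with random *complex* weights, under which every holomorphic function of the cache is unbiased. Randomness and analyticity are both necessary. For inverse polynomial $\delta$, deterministic caches and ReLU networks can require $n^{1-o(1)}$ bits.

## 1 Introduction

A decoder-only transformer [VSP+17] produces text one token at a time. At position $t$, each attention head forms a query $q_t$, a key $k_t$ and a value $v_t$ in $\mathbb R^d$, and outputs

$$
\frac{\sum_{j\le t}e^{\langle k_j,q_t\rangle}v_j}{\sum_{j\le t}e^{\langle k_j,q_t\rangle}}. \tag{1}
$$

We absorb the usual scaling factor into the keys and queries. The stored pairs $(k_j,v_j)$ form the *KV cache*. Its size is linear in the context length $n$, and it is a main cost of serving language models.

The theory of compressing this cache has concentrated on approximating (1) in a single head. Haris and Onak [HO25] proved that entrywise multiplicative approximation needs linear space. Kochetkova et al. [KSH+25] obtained sublinear space for additive error $\epsilon$, when keys and queries have norm at most $r$. Chen, Feng, Indyk, Kapralov, Kochetkova and Prokhorov [CFI+26a] then gave nearly matching bounds in two regimes. For small $r$ and $d=\log^a n$ with $a>2$, the space is $(1/\epsilon)^{1-1/a\pm o(1)}$. For $r^2$ of order $\log n$, it is $e^{r^2(1\pm o(1))}/\epsilon$, up to the trivial bound $n$. Coresets valid for all queries at once appear in [LAK26, Coh26]. Refinements under assumptions on the queries appear in [CFI+26b, HAP+26].

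A user of the model sees only sampled tokens, and a guarantee for one head leaves three issues open. An error in one layer changes the keys stored by the next. Generated tokens become inputs, so the stream depends on the randomness of the algorithm; handling this feedback is the first open problem of [CFI+26a]. Finally, errors accumulate over a long output, an effect measured by Yao et al. [YSD+26].

Accumulation appears to be a serious barrier. A bias of $\epsilon$ in each of $n$ samples can change their joint law by about $\epsilon\sqrt n$ in total variation. Reaching distance $\delta$ by approximating attention therefore calls for $\epsilon\approx\delta/\sqrt n$. At a cost of $1/\epsilon$, nothing is saved once $\delta\le n^{-1/2}$. Methods that do preserve the output, such as speculative decoding [LKM23] and VeriCache [YSD+26], check their proposals against the full cache.

### 1.1 Our results

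We show that this barrier can be avoided. The output distribution can be reproduced to negligible error from a cache that is far too small to evaluate attention to negligible error. Our setting is the following.

- The model has any number of layers and heads. Keys and queries have norm at most $r$, and the maps between attention layers are analytic.
- The user is adaptive and computationally unbounded. It may interleave its own tokens with at most $T\le n$ tokens generated by the model.
- The error $\delta$ is the total variation distance between the laws of entire transcripts.

**Lossless generation in square-root space.** We give a sampler that uses
$$\tilde O\big(\kappa e^{r^2}\sqrt T\big)$$
bits per head, and as many operations per head and token. The factor $\kappa$ depends only on the model. The quantities $n$ and $1/\delta$ enter only through logarithms. We know of no earlier sublinear space bound for reproducing the output law of a multilayer transformer to negligible error. The result also settles the feedback question of [CFI+26a] for token generation, the application for which it was posed.

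**The optimal space.** Let $T=n$ and $d=\lfloor\log^a n\rfloor$ for a constant $a>1$. For models with $\kappa=n^{o(1)}$, the optimal space per head is $n^{\chi\pm o(1)}$, where

$$
\chi=\begin{cases}\dfrac{a-1}{2(a-\beta)}&\text{if } r^2=\log^\beta n \text{ for a constant } 0\le\beta<1,\\[2mm] \min\{1,\ \tfrac12+c\}&\text{if } r^2=c\log n\text{ for a constant } c>0.\end{cases} \tag{2}
$$

The exponent is the same for every $\delta$ between $1/3$ and $2^{-n^{o(1)}}$.

**What is necessary.** Nearly linear space can be required if $\delta=0$. The same holds for inverse polynomial $\delta$ if the cache is deterministic, or if the network contains ReLU units.

These results are asymptotic. Our bound on $\kappa$ is exponential in the depth, and on current models $e^{r^2}$ exceeds the context length [Coh26, CFI+26b]. The lower bound shows that the factor $e^{r^2}$ cannot be avoided in the worst case.

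## 2 Technical Overview

We first define the model and the problem.

**Definition 2.1 (Regular transformer).** A transformer with finite vocabulary $\Sigma$, $L$ layers and $H$ heads per layer acts on $x_1,\dots,x_n\in\Sigma$ as follows. The vector $h^0_t$ is an arbitrary function of $(x_t,t)$. Layer $\ell$ applies a map to $h^{\ell-1}_t$ that gives each head a query, a key and a value in $\mathbb R^d$. It evaluates (1) in each head. It then applies a second map to $h_t^{\ell-1}$ and the $H$ head outputs to obtain $h^\ell_t$. A final map turns $h_t^L$ into logits, whose softmax $p_t$ is the law of the next token. These *tokenwise maps* may depend on $\ell$ and $t$.

For $r,\Lambda\ge1$, the transformer is *$(r,\Lambda)$-regular* if the following hold on every token sequence.

1. Queries and keys have norm at most $r$, and values have norm at most $1$.
2. Whenever a tokenwise map $F$ receives an input $u$, it extends holomorphically to the complex ball of radius $1/\Lambda$ about $u$. On this ball, $|F(u')-F(u)|\le\Lambda|u'-u|$.

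Vectors carry the Euclidean norm, tuples of vectors the maximum of their norms, and logits the maximum norm. We put $\kappa=\Lambda(56r\Lambda^2)^L$.

On bounded inputs, condition 2 holds with $\Lambda$ independent of $n$ for affine maps, rotary embeddings, residual connections, GELU, SiLU and their gated variants. It also holds for normalization layers with a positive stabilizing constant. It fails for ReLU.

**Definition 2.2 (Faithful sampler).** A *user* builds a transcript of $n$ tokens. It supplies $x_1$. After seeing $x_1,\dots,x_t$, it either supplies $x_{t+1}$ or requests it, making at most $T\ge1$ requests in total. The true model answers a request with a sample from $p_t$.

A *streaming sampler* reads each supplied token once and answers the requests itself. Its *space* is the largest number of bits it keeps from one token to the next. Within a step it may use exact arithmetic, fresh randomness and the tokenwise maps. It is *$\delta$-faithful* if, for every user, its transcript is within total variation distance $\delta$ of the transcript with the true model.

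Throughout, $\tilde O$ hides a fixed polynomial in $d$, $r$ and $\log(nHL\kappa/\delta)$.

**Theorem 2.1.** *Let $0<\delta\le1/3$. Every $(r,\Lambda)$-regular transformer has a $\delta$-faithful sampler with space*
$$\tilde O\Big(HL\cdot\min\big\{n,\ \kappa e^{r^2}\sqrt T\big\}\Big).$$
*It processes each token with the same number of arithmetic operations, plus one evaluation of each tokenwise map and of the output softmax at a complex input.*

**Theorem 2.2.** *Let $T=n$ and $d=\lfloor\log^a n\rfloor$ for a constant $a>1$. Let $r$ and $\chi$ be as in (2).*

1. *If $HL\kappa=n^{o(1)}$ and $\log(1/\delta)=n^{o(1)}$, every $(r,\Lambda)$-regular transformer has a $\delta$-faithful sampler with space $n^{\chi+o(1)}$.*
2. *There is an $(r,\operatorname{polylog}n)$-regular transformer with one layer, one head and $O(n)$ vocabulary size for which every $1/3$-faithful sampler has space $n^{\chi-o(1)}$. This holds even if the user supplies one prompt and then only requests tokens.*

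**Theorem 2.3.** *Let $r=1$ and $d=\lfloor\log^a n\rfloor$ for a constant $a>1$. For some constant $C=C(a)$, space $n^{1-o(1)}$ is necessary in each of the following cases.*

1. *$\delta=0$ and $T=n$, for a one-layer $(1,\operatorname{polylog}n)$-regular transformer.*
2. *$\delta=n^{-C}$ and $T=1$, for the same transformer, if the state of the sampler after a prompt is a deterministic function of the prompt.*
3. *$\delta=n^{-C}$ and $T=1$, for a two-layer transformer whose tokenwise maps are $O(1)$-Lipschitz and are affine except for three ReLU units.*

In case 2, Theorem 2.1 gives a randomized sampler with polylogarithmic space. It would do the same in case 3 if the network were regular.

### 2.1 Our techniques: upper bound

**Sampling with a control variate.** Random features [RR07, CLD+21] replace $e^{\langle k,q\rangle}$ by a kernel of rank $M$, with error about $e^{r^2}/\sqrt M$. Sums of this surrogate kernel can be stored in $\tilde O(M)$ space. We store the surrogate for all tokens, and estimate its error from about $m$ tokens kept exactly. The remaining error is about $e^{r^2}/\sqrt{mM}$. Related combinations of random features with exact terms appear in [CDW+21, ZYWK23].

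**Complex weights.** An unbiased estimate of attention does not give unbiased text, because the probability of a transcript is a nonlinear function of the cache. For example, let a coin have bias $p+X$, where $X$ is centered noise. Two tosses both give heads with probability $p^2+\mathbb EX^2$. For real noise the second term is positive, but for complex noise it can vanish.

We give each token a weight $\xi$ that is usually zero and satisfies $\mathbb Ef(\xi)=f(1)$ for *every* holomorphic $f$. We then run the network in complex arithmetic. It assigns to each transcript a complex number whose expectation is the true probability. Complex noise has been used to remove bias in statistics [Ste89] and in quantum optics [DG80]. Analyticity plays a related role for Bernoulli factories [NP05]. Here the noise also makes the cache sparse.

**Sampling from complex probabilities.** The real parts of these numbers form a signed measure on transcripts of total mass one. Its conditional laws depend on the current complex prediction and on a single stored real number, the accumulated phase. If each prediction has relative error well below $1/\sqrt T$, the phase is a sum of small martingale increments and stays near zero. The measure is then positive outside a set of exponentially small probability, so we can sample from it. Precision about $1/\sqrt T$ thus suffices for every $\delta$, up to logarithmic factors.

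The analysis draws the transcript from the *true* model, independently of the weights, and compares likelihoods. This is why adaptivity of the user causes no difficulty.

**The dependence on $r$.** The denominator of (1) can be as small as $te^{-r^2}$, which would cost a second factor $e^{r^2}$. As in [CFI+26a, LAK26], we avoid this by recentering the keys. In place of the pseudorandom decomposition of [CFI+26a], we use a short online rule based on running means. It loses only a factor polynomial in $r$ and $\log n$.

### 2.2 Our techniques: lower bound

We reduce from INDEX, as do [HO25, KSH+25, CFI+26a]. The reduction in [CFI+26a] sends side information to cancel the contribution of irrelevant keys. We instead arrange the keys as a product of antipodal pairs, so that this contribution is exactly zero. A query then biases every generated token by one chosen bit of the prompt. The bit can be read from the generated text once the bias exceeds a constant multiple of $1/\sqrt n$.

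## 3 Open Problems

- **Data-dependent bounds.** The weights are unbiased for any holomorphic surrogate, including a learned one. Can the space be bounded by the error of the surrogate and the sensitivity of the model on typical text, instead of their worst-case values?
- **ReLU networks.** What is the optimal dependence on $\delta$ when the tokenwise maps are only Lipschitz? Theorem 2.3 rules out a polylogarithmic dependence.

## 4 Preliminaries

**Notation.** Logarithms are natural, and $C$ denotes an absolute constant that may change between occurrences. On $\mathbb C^d$ we use the *bilinear* form $\langle k,q\rangle=\sum_jk_jq_j$ and the Hermitian norm $|\cdot|$. For a random vector $X$, we write $\|X\|_\lambda=(\mathbb E|X|^\lambda)^{1/\lambda}$.

Fix a sufficiently large absolute constant $C_0$. Let $\lambda$ be the least even integer above $C_0(r^2+d\log(nHL\kappa d/\delta))$, and put

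$$
s=\frac1{10r\sqrt\lambda},\qquad \epsilon=\frac{s}{10\kappa\sqrt T},\qquad \gamma=3\kappa\epsilon .
$$

Then $\lambda=\tilde O(1)$, $\epsilon\ge e^{-\lambda}$ and $T\gamma^2\le1/(1000\lambda)$.

For a set $U$, let $U^+$ be its open $s$-neighborhood. Let $\Omega\subset\mathbb C^d$ be the open $s$-neighborhood of the real ball of radius $r$, and let

$$
\mathcal D=\{u\in\mathbb C^d:\ |\operatorname{Re}u|\le r+4/r,\ |\operatorname{Im}u|\le2s\}.
$$

Note that $\Omega^+\subset\mathcal D$.

### 4.1 Moment bounds

We use two standard inequalities. For independent centered $X_1,\dots,X_M$, the Marcinkiewicz–Zygmund inequality gives

$$
\Big\|\frac1M\sum_lX_l\Big\|_\lambda\le C\sqrt{\lambda/M}\,\max_l\|X_l\|_\lambda. \tag{3}
$$

Suppose a real martingale started at zero has increments at most $B$ and total conditional variance at most $V$. Freedman's inequality [Fre75] bounds the probability that it exceeds $u$ in absolute value by $2\exp(-u^2/(2V+2Bu/3))$. Applying this to each real coordinate of such a martingale $X$ in $\mathbb C^{d+1}$ gives

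$$
\|X\|_\lambda\le C\lambda^{3/2}(\sqrt V+B). \tag{4}
$$

For holomorphic functions, pointwise moment bounds imply uniform bounds.

**Lemma 4.1.** *Let $U$ lie in the ball of radius $11r$ about the origin of $\mathbb C^d$ or $\mathbb C^{2d}$. Let $Z$ be a fixed positive continuous function with $Z(u')\le2Z(u)$ whenever $|u-u'|<s$. Let $f$ be a random holomorphic map on $U^+$ with $\|f(u)\|_\lambda\le\sigma Z(u)$ for all $u\in U^+$. With probability at least $1-e^{-\lambda}$, we have $|f|\le15\sigma Z$ throughout $U$.*

*Proof.* The function $|f|^\lambda$ is subharmonic. Its value at $u\in U$ is therefore at most its average over the ball of radius $s$ about $u$. Bounding the integral over this ball by the integral over $U^+$ gives
$$
\mathbb E\sup_U(|f|/Z)^\lambda\le(2\sigma)^\lambda(12r/s)^{4d}\le(2e\sigma)^\lambda .
$$
Apply Markov's inequality and $2e^2<15$. ∎

### 4.2 Sparse weights that preserve holomorphic functions

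**Lemma 4.2.** *For every $R>1$ there is a complex random variable $\xi$ with $|\xi|\le R$, $\Pr[\xi\ne0]\le2/R$ and $\mathbb E|\xi-1|^2\le2R$, such that*
$$\mathbb Ef(\xi)=f(1)$$
*for every $f$ holomorphic on a neighborhood of the disc $|z|\le R$.*

*Proof.* On the circle $|z|=R$, the Poisson kernel of the point $1$ is $\Pi(z)=(R^2-1)/|z-1|^2$. It is a density with respect to the uniform probability measure, and it is at least $\pi_0=(R-1)/(R+1)$.

Draw $z$ with density $\Pi$. Put $\xi=0$ with probability $\pi_0/\Pi(z)$, and $\xi=z$ otherwise. Writing $\operatorname{avg}$ for the uniform average over the circle,
$$
\mathbb Ef(\xi)=\pi_0f(0)+\operatorname{avg}\big((\Pi-\pi_0)f\big)=\operatorname{avg}(\Pi f)=f(1).
$$
Here we used the mean value property and the Poisson formula. Finally, $\Pr[\xi\neq0]=2/(R+1)$ and $\mathbb E|\xi-1|^2=2R^2/(R+1)-1$. ∎

We call $\xi$ a *weight of radius $R$*. For $R\le1$, a weight of radius $R$ means the constant $1$.

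## 5 Proof of Theorem 2.1

We show that any sufficiently accurate form of linear attention can be made faithful.

**Definition 5.1.** A *surrogate of rank $M\le n$ and error $\eta$* consists of functions $\phi_l$ and entire functions $\psi_l$ on $\mathbb C^d$, for $l\le M$. They are described by $\tilde O(M)$ bits, are bounded by $e^\lambda$ on $\mathcal D$, and satisfy
$$
\Big|e^{\langle k,q\rangle}-\sum_{l\le M}\phi_l(k)\psi_l(q)\Big|\le\eta\qquad\text{for all }k,q\in\mathcal D.
$$

**Proposition 5.1.** *Given a surrogate of rank $M$ and error $\eta$, every $(r,\Lambda)$-regular transformer has a $\delta/2$-faithful sampler with space $\tilde O(HL(M+\kappa^2\eta^2T))$.*

Sections 5.1–5.4 prove the proposition. Section 5.5 constructs a surrogate and deduces the theorem.

### 5.1 Online recentering

**Lemma 5.2.** *Let $y_1,\dots,y_n\in\mathbb R^d$ have norm at most $r+s$. An online algorithm assigns each $y_t$, on arrival, to one of at most $J=O(r^4\log^2(2n))$ centers. A center is a pair $(\mu,w)$ of a vector and a positive integer. If $y_t$ is assigned to $(\mu,w)$, then:*

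1. *$|y_t-\mu|\le r+3.4/r$;*
2. *$\mu$ is the mean of $w$ of the vectors $y_1,\dots,y_t$;*
3. *at most $w$ vectors are ever assigned to this center.*

*The algorithm stores $O(J)$ sums of input vectors and counters.*

*Proof.* Put $\zeta=1/r^2$ and $r_1=r+s$. Define $N_1=1$ and $N_{i+1}=\lceil(1+\zeta)N_i\rceil$. The algorithm has a sequence of levels, and every vector enters at the first level.

A level keeps the number $N$ and the mean $\bar y_N$ of the vectors that have reached it, including the current one. When $N=N_i$, it creates the center $(\bar y_N,N)$. It assigns the current vector to its latest center if their distance is at most $(1+3\zeta)r_1$. Otherwise it passes the vector to the next level. Property 1 holds because $(1+3\zeta)r_1\le r+3.4/r$. Property 2 holds by construction, and property 3 holds because $N_{i+1}-N_i\le N_i$.

Each level creates $O(r^2\log(2n))$ centers, so it remains to bound the number of levels. Fix a level and renumber its inputs as $y_1,\dots,y_N$. If $N_i\le j<N_{i+1}$, then $j<(1+\zeta)N_i$, and so $|\bar y_j-\bar y_{N_i}|\le2\zeta r_1$. A vector $y_j$ that is passed on therefore has $|y_j-\bar y_j|>(1+\zeta)r_1$.

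For $j\ge2$, inserting $y_j$ increases the sum of squared distances to the mean by $\frac j{j-1}|y_j-\bar y_j|^2$. Hence
$$
\sum_{j\le N}|y_j-\bar y_j|^2\le\sum_{j\le N}|y_j-\bar y_N|^2\le Nr_1^2 .
$$
At most $N/(1+\zeta)^2$ vectors are passed on, so there are $O(r^2\log(2n))$ levels. ∎

### 5.2 Running the model with a complex error

For $k,v\in\mathbb C^d$, define
$$A_{k,v}(q)=e^{\langle k,q\rangle}(1,v)\in\mathbb C^{d+1}.$$
The output (1) is obtained from $\sum_{j\le t}A_{k_j,v_j}(q_t)$ by dividing the last $d$ coordinates by the first.

Fix a token sequence $x$. Symbols without tildes refer to the true model on $x$, and we suppress the index of the head. Put
$$
Z_t(q)=\sum_{j\le t}e^{\langle k_j,\operatorname{Re}q\rangle}.
$$
This function is nondecreasing in $t$. It changes by a factor of at most $2$ when $q$ moves by less than $s$.

An *error sequence* specifies, for every head, holomorphic maps $E_t:\Omega\to\mathbb C^{d+1}$ with $E_0=0$. It is *$\alpha$-small* if $|E_t|\le\alpha Z_t$ on $\Omega$ for all $t$ and all heads. Its *perturbed run* uses the extended tokenwise maps, and computes the output of each head at position $t$ from
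$$
\sum_{j\le t}A_{\tilde k_j,\tilde v_j}(\tilde q_t)+E_{t-1}(\tilde q_t). \tag{5}
$$
Here $\tilde q_j,\tilde k_j,\tilde v_j$ are the vectors produced by the perturbed run itself. Let $\tilde p_t$ be the softmax of its complex logits.

**Lemma 5.3.** *The perturbed run of a $4\epsilon$-small error sequence is well defined. Its queries, keys and values are within $\kappa\epsilon$ of the true ones. Moreover,*
$$
\tilde p_t(y)=p_t(y)(1+u_t(y)),\qquad|u_t(y)|\le\gamma,\qquad\sum_yp_t(y)u_t(y)=0 .
$$
*If the sequence depends affinely on a complex parameter and is $4\epsilon$-small on an open set of parameters, then $u_t(y)$ is holomorphic on that set.*

*Proof.* Put $\Delta_\ell=(56r\Lambda^2)^\ell\epsilon$. We show by induction that $|\tilde h_t^\ell-h^\ell_t|\le\Delta_\ell$ for all $t$. The case $\ell=0$ is trivial.

In layer $\ell$, the queries, keys and values move by at most $\varrho=\Lambda\Delta_{\ell-1}$. We have $\epsilon\le\varrho\le\kappa\epsilon\le s/10\le1/(100r)$. In particular, $\tilde q_t\in\Omega$. Each inner product moves by at most $3r\varrho$, so its exponential has relative error at most $4r\varrho$. It follows that
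$$
|A_{\tilde k_j,\tilde v_j}(\tilde q_t)-A_{k_j,v_j}(q_t)|\le9r\varrho\,e^{\langle k_j,q_t\rangle}.
$$
Also $|E_{t-1}(\tilde q_t)|\le4\epsilon e^{r\varrho}Z_t(q_t)\le5r\varrho Z_t(q_t)$.

Thus (5) is within $14r\varrho Z_t(q_t)$ of its true value, and its first coordinate has modulus at least $Z_t(q_t)/2$. The true head output has norm at most $1$, so the head output moves by at most $56r\varrho$. Hence $h^\ell_t$ moves by at most $56r\varrho\Lambda=\Delta_\ell$. All inputs of tokenwise maps move by at most $\Delta_L<1/\Lambda$, so they stay in the balls of Definition 2.1.

The logits move by at most $\Lambda\Delta_L=\kappa\epsilon\le1/100$, which gives $|u_t(y)|\le3\kappa\epsilon$. Both $p_t$ and $\tilde p_t$ sum to one. Finally, the run is a composition of holomorphic maps and of divisions by nonzero quantities. ∎

### 5.3 The sampler

Let $m=\lceil C_1\lambda^3J(1+\eta^2/\epsilon^2)\rceil$ for a sufficiently large constant $C_1$.

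Each head stores the state of Lemma 5.2, a list of triples $(\xi,k,v)$, and a vector $V_{\mu,l}\in\mathbb C^{d+1}$ for each center and each $l\le M$. These data represent the entire function
$$
\mathcal C(q)=\sum_{(\xi,k,v)}\xi A_{k,v}(q)+\sum_{\mu,l}e^{\langle\mu,q\rangle}\psi_l(q)V_{\mu,l},
$$
which is initially zero. The sampler also stores one real number $\theta$, initially zero. It processes $x_t$ in three steps.

1. **Forward pass.** Run the model at position $t$ in complex arithmetic. Compute the output of each head from $\mathcal C(\tilde q_t)+A_{\tilde k_t,\tilde v_t}(\tilde q_t)$. This gives $\tilde p_t$.

2. **Cache update.** In each head, round $\operatorname{Re}\tilde k_t$ and give it to Lemma 5.2, obtaining a center $(\mu_t,w_t)$. Draw a weight $\xi_t$ of radius $w_t/m$, independently across heads. If $\xi_t\ne0$, append $(\xi_t,\tilde k_t,\tilde v_t)$ to the list. For each $l$, add $(1-\xi_t)\phi_l(\tilde k_t-\mu_t)(1,\tilde v_t)$ to $V_{\mu_t,l}$.

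3. **Output.** If the next token is requested, draw it from
$$
\operatorname{Re}\tilde p_t-\tan\theta\cdot\operatorname{Im}\tilde p_t, \tag{6}
$$
and add $\arg\tilde p_t(x_{t+1})$ to $\theta$.

Before a number is stored or added to memory, it is rounded to $C_2\lambda$ binary places, for a large constant $C_2$. Centers are kept exactly, as a sum and a count.

The sampler gives up if an operation is undefined or if (6) is not a probability vector. It also gives up if a head has more than $J$ centers or more than $8mJ$ triples, or if a stored number exceeds $e^{3\lambda}$. It then answers all further requests with a fixed token. Its space is therefore always
$$\tilde O(HL(M+m))=\tilde O(HL(M+\kappa^2\eta^2T)).$$

Define the error of the surrogate on token $t$ by
$$
D_t(q)=A_{\tilde k_t,\tilde v_t}(q)-e^{\langle\mu_t,q\rangle}\sum_l\phi_l(\tilde k_t-\mu_t)\psi_l(q)\,(1,\tilde v_t).
$$
Step 2 adds $A_{\tilde k_t,\tilde v_t}+(\xi_t-1)D_t+\Gamma_t$ to $\mathcal C$, where $\Gamma_t$ is the entire function contributed by rounding. The sampler thus carries out the perturbed run of
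$$
E_t=\sum_{j\le t}\big((\xi_j-1)D_j+\Gamma_j\big). \tag{7}
$$

### 5.4 Faithfulness

By convexity we may assume that the user is deterministic. A transcript is then a sequence $x\in\Sigma^n$. Let $G(x)$ be the set of positions $t$ after which the user makes a request. Let $P$ and $Q$ be the laws of the transcript under the model and the sampler.

Let $\omega$ be a collection of independent seeds, one per head and position, that determine the weights from their radii. For fixed $x$ and $\omega$, consider steps 1 and 2 on $x$ without the rule for giving up. Let $\tau$ be the first $t$ at which $|E_t|\le\epsilon Z_t$ fails somewhere on $\Omega$ in some head. Put $\tau=\infty$ if this never happens. For $0\le i\le n$, define the *hybrid* error sequence
$$
E_t^{(i)}=E_{\min\{t,i,\tau\}} .
$$
In its perturbed run, the tokens after position $\min\{i,\tau\}$ are stored exactly.

**Bounds for one step.** Suppose $\tau\ge j$. Then $E^{(j-1)}$ is $\epsilon$-small, and its perturbed run agrees with the sampler through position $j$. By Lemma 5.3, the first $j$ inputs to Lemma 5.2 are within $s$ of the true keys. So that lemma applies, and $\tilde k_j-\mu_j\in\mathcal D$. For $q\in\Omega^+$ we obtain

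$$
|D_j(q)|\le2\eta e^{\langle\mu_j,\operatorname{Re}q\rangle},\qquad w_je^{\langle\mu_j,\operatorname{Re}q\rangle}\le2Z_j(q). \tag{8}
$$

The first inequality is the guarantee of the surrogate. The second is Jensen's inequality for the $w_j$ true keys that define the center, whose mean is within $s$ of $\mu_j$. Consequently, if $w_j>m$ and $|z|<2w_j/m$, then

$$
|(z-1)D_j(q)|\le\frac{12\eta}mZ_j(q)\le\epsilon Z_j(q). \tag{9}
$$

If $w_j\le m$, then $\xi_j=1$.

On $\Omega$ we have $Z_j\ge e^{-2r^2}$, and $\mathcal C(q)$ is $e^{O(\lambda)}$-Lipschitz in the numbers being rounded. So for large $C_2$,

$$
|\Gamma_j|\le e^{-\lambda}\epsilon Z_j\quad\text{on }\Omega. \tag{10}
$$

By induction, the process is well defined up to time $\min\{\tau,n\}$, and every hybrid is $3\epsilon$-small.

**Likelihood ratios.** Let $u^{(i)}_t$ be given by Lemma 5.3 for the $i$th hybrid, and put
$$
W_i(x,\omega)=\prod_{t\in G(x)}\big(1+u_t^{(i)}(x_{t+1})\big).
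$$
Then $W_0=1$.

From now on, $x\sim P$ is independent of $\omega$. Both $u^{(i)}_t$ and the event $t\in G(x)$ are determined by $x_1,\dots,x_t$ and $\omega$. Given these, and on this event, $u^{(i)}_t(x_{t+1})$ has mean zero and modulus at most $\gamma$. Therefore

$$
\mathbb E_{x,\omega}|W_i|^2\le(1+\gamma^2)^T\le2. \tag{11}
$$

**Lemma 5.4 (Unbiasedness).** $\ \mathbb E_x\big|\mathbb E_\omega W_n-1\big|\le2n^2e^{-\lambda}$.

*Proof.* Fix $x$ and $i\geq1$, and condition on the seeds of positions before $i$. If $\tau<i$, then $W_i=W_{i-1}$. Otherwise the conditioning fixes $D_i$ and the radius of $\xi_i$ in every head.

Introduce one complex variable $z$ for each head with $w_i>m$, and put $z=1$ in the other heads. Let $F(z)$ be the likelihood ratio of the error sequence
$$
E^{(i-1)}_t+\mathbf 1[t\ge i]\,(z-1)D_i .
$$
By (9), this sequence is $2\epsilon$-small when each variable satisfies $|z|<2w_i/m$. By Lemma 5.3, $F$ is holomorphic in each variable there. Applying Lemma 4.2 to one head at a time gives
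$$
\mathbb E\,F(\xi_i)=F(1)=W_{i-1}.
$$
The choices of centers at later positions need not be holomorphic in $z$. They do not appear in $F$, because later tokens are stored exactly in this run.

It remains to compare $F(\xi_i)$ with $W_i$. Fix $\xi_i$ and add $\mathbf 1[t\ge i]\,z'\Gamma_i$ to the sequence. By (10), it stays $3\epsilon$-small for $|z'|<e^\lambda$. The function $g(z')=\sum_{t\in G(x)}\log(1+u_t(x_{t+1}))$ is holomorphic on this disc and bounded by $2T\gamma$. The Schwarz lemma gives $|g(1)-g(0)|\le4T\gamma e^{-\lambda}$. Since $e^{g(0)}=F(\xi_i)$ and $e^{g(1)}=W_i$, we get
$$|W_i-F(\xi_i)|\le ne^{-\lambda}|W_i|.$$

Hence $|\mathbb E_\omega W_i-\mathbb E_\omega W_{i-1}|\le ne^{-\lambda}\mathbb E_\omega|W_i|$. Sum over $i$, average over $x$ and use (11). ∎

Let
$$\theta_t=\sum_{j\in G(x),\,j<t}\arg\big(1+u_j^{(n)}(x_{j+1})\big)$$
be the exact accumulated phase. Call $(x,\omega)$ *good* if $\tau=\infty$, no list has more than $8mJ$ triples, and $|\theta_t|\le1/2$ for all $t$.

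**Lemma 5.5.** *The pair $(x,\omega)$ is good with probability at least $1-4nHLe^{-\lambda}$.*

*Proof.* *The error.* Fix $x$, a head and a time $t$. Put
$$X_t(q)=\sum_{j\le\min\{t,\tau\}}(\xi_j-1)D_j(q).$$
For fixed $q\in\Omega^+$ this is a martingale sum. By (9), its increments are at most $12\eta Z_t(q)/m$.

A center $(\mu,w)$ receives at most $w$ keys. By (8) and Lemma 4.2, their total conditional variance is at most
$$
w\cdot\frac{2w}m\cdot4\eta^2e^{2\langle\mu,\operatorname{Re}q\rangle}\le\frac{32\eta^2}mZ_t(q)^2 .
$$
There are at most $J$ centers. So (4) and the choice of $m$ give
$$
\|X_t(q)\|_\lambda\le C\lambda^{3/2}\sqrt{J/m}\;\eta Z_t(q)\le\epsilon Z_t(q)/30 .
$$
By Lemma 4.1, $|X_t|\le\epsilon Z_t/2$ on $\Omega$, except with probability $e^{-\lambda}$. By (10), the rounding terms up to time $\min\{t,\tau\}$ total at most $\epsilon Z_t/2$. A union bound over heads and times gives $\Pr[\tau\le n]\le nHLe^{-\lambda}$.

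*The lists.* Up to time $\tau$, the conditional probabilities of $\xi_j\ne0$ sum to at most $2m$ per center, and so to at most $2mJ$ per head. The length $N$ of a list therefore satisfies $\mathbb E2^N\le e^{2mJ}$. It exceeds $8mJ$ with probability at most $e^{-2mJ}\le e^{-\lambda}$.

*The phase.* We have $|\arg(1+u)-\operatorname{Im}u|\le\gamma^2$ for $|u|\le\gamma$. So $\theta_t$ is within $T\gamma^2\le1/4$ of a martingale with at most $T$ nonzero increments, each at most $\gamma$. By the maximal form of Azuma's inequality, this martingale leaves $[-1/4,1/4]$ with probability at most $2\exp(-1/(32T\gamma^2))\le2e^{-\lambda}$. ∎

*Proof of Proposition 5.1.* Let $(x,\omega)$ be good. Along $x$, the sampler carries out the perturbed run of $E^{(n)}$ and respects its limits on storage.

Suppose first that it stored $\theta_t$ exactly. Let $Y_t$ be the product of the factors of $W_n$ with index below $t$, so that $\theta_t=\arg Y_t$. Writing $u_t=u_t^{(n)}$, the vector (6) assigns to $y$ the value
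$$
p_t(y)\big(1+\operatorname{Re}u_t(y)-\tan\theta_t\operatorname{Im}u_t(y)\big)=p_t(y)\,\frac{\operatorname{Re}\big(Y_t(1+u_t(y))\big)}{\operatorname{Re}Y_t}.
$$
These values sum to one, and each is at least $p_t(y)/2$. Their product along $x$ telescopes to $P(x)\operatorname{Re}W_n$.

The stored phase differs from $\theta_t$ by at most $ne^{-\lambda}$. This preserves the sum, and changes each value by a relative amount of at most $ne^{-\lambda}$. So the sampler does not give up along $x$. Pairs that are not good contribute a nonnegative amount to $Q(x)$, and hence

$$
Q(x)\ge(1-n^2e^{-\lambda})\,P(x)\,\mathbb E_\omega\big[\operatorname{Re}W_n\cdot\mathbf 1_{\rm good}\big].
$$

It follows that

$$
\begin{aligned}
d_{\rm TV}(P,Q)&=\sum_x(P(x)-Q(x))_+\\
&\le\mathbb E_x\big|1-\mathbb E_\omega W_n\big|+\mathbb E\big[|W_n|\mathbf 1_{\rm not\ good}\big]+n^2e^{-\lambda}\,\mathbb E|W_n|\\
&\le4n^2e^{-\lambda}+\sqrt{8nHLe^{-\lambda}}\ \le\ \delta/2 .
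\end{aligned}
$$

The last line uses Lemmas 5.4 and 5.5, (11) and Cauchy–Schwarz. ∎

### 5.5 Putting it together

We need the uniform guarantee for random Fourier features [RR07] on a complex domain.

**Lemma 5.6.** *For $M\le n$, random Fourier features give a surrogate of rank $M$ and error $Ce^{r^2}\sqrt{\lambda/M}$, with probability at least $1-2e^{-\lambda}$.*

*Proof.* Draw independent standard Gaussian vectors $g_l\in\mathbb R^d$, and put
$$
\phi_l(k)=\tfrac1Me^{\langle k,k\rangle/2-\mathrm i\langle g_l,k\rangle},\qquad\psi_l(q)=e^{\langle q,q\rangle/2+\mathrm i\langle g_l,q\rangle}.
$$
The error at $(k,q)$ has modulus $|e^{\langle k,k\rangle/2+\langle q,q\rangle/2}f(q-k)|$, where
$$
f(u)=\frac1M\sum_le^{\mathrm i\langle g_l,u\rangle}-e^{-\langle u,u\rangle/2}.
$$
For $k,q\in\mathcal D$, the prefactor has modulus at most $e^{r^2+24}$.

We have $\mathbb Ef(u)=0$ for all complex $u$. On $(\mathcal D-\mathcal D)^+$ we have $|\operatorname{Im}u|\le5s$, so
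$$\|e^{\mathrm i\langle g_l,u\rangle}\|_\lambda=e^{\lambda|\operatorname{Im}u|^2/2}\le2.$$
By (3) and Lemma 4.1, $|f|\le C\sqrt{\lambda/M}$ on $\mathcal D-\mathcal D$, except with probability $e^{-\lambda}$.

Except with a further probability $e^{-\lambda}$, all $|g_l|$ are at most $4\sqrt\lambda$. The features are then bounded by $e^\lambda$ on $\mathcal D$. Rounding the $g_l$ to $O(\lambda)$ binary places changes $f$ by at most $e^{-\lambda}$. ∎

*Proof of Theorem 2.1.* Let $M=\lceil\kappa e^{r^2}\sqrt T\rceil$. If $M\le n$, draw the surrogate of Lemma 5.6, whose failure probability is below $\delta/2$. Then $\kappa^2\eta^2T=\tilde O(M)$, and Proposition 5.1 gives the space bound. Each step takes $\tilde O(M+m)=\tilde O(M)$ operations per head, apart from the tokenwise maps and the softmax.

If $M>n$, use no surrogate, set every weight to $1$, and keep all triples. Only the rounding terms remain in (7). The same analysis applies, and the space is $\tilde O(HLn)$. ∎

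## 6 Proof of Theorem 2.2

### 6.1 Upper Bound

At high temperature we use a better surrogate. Following [CFI+26a], it represents the low-degree part of the exponential exactly. For the tail it uses the sign sketch of [AMS99]. Write $\exp_{>b}(z)=\sum_{j>b}z^j/j!$. We will use the bound $\exp_{>b}(z)\le(ez/b)^b$ for $0\le z\le b$.

**Lemma 6.1.** *If $\binom{d+b}b+M\le n$, there is a surrogate of this rank and of error*
$$C\lambda^{3/2}\exp_{>b}(27r^2)/\sqrt M+e^{-\lambda}.$$

*Proof.* For a multi-index $\alpha$, let $e_\alpha(u)=u^\alpha/\sqrt{\alpha!}$. Then $\sum_{|\alpha|=j}e_\alpha(k)e_\alpha(q)=\langle k,q\rangle^j/j!$. Use the $\binom{d+b}{b}$ functions $e_\alpha$ with $|\alpha|\le b$ as features on both sides.

On $\mathcal D^+$ we have $|u|^2\le27r^2$. The terms of degree above $\lambda$ therefore contribute at most $e^{-\lambda}$. Let $\Phi(u)=(e_\alpha(u))_{b<|\alpha|\le\lambda}$, so that $|\Phi(u)|^2\le\exp_{>b}(27r^2)$ on $\mathcal D^+$.

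Take sign vectors $\sigma_1,\dots,\sigma_M$ whose entries are jointly $2\lambda$-wise independent. They are generated by a seed of $\tilde O(1)$ bits. Add the features $\langle\sigma_l,\Phi(\cdot)\rangle/\sqrt M$ on both sides. All features are bounded on $\mathcal D$ by $\sum_\alpha|e_\alpha(u)|\le2^{d/2}e^{|u|^2}\le e^\lambda$.

The variable $X_l=\langle\sigma_l,\Phi(k)\rangle\langle\sigma_l,\Phi(q)\rangle$ has mean $\langle\Phi(k),\Phi(q)\rangle$. For independent signs, Khintchine's inequality gives $\|X_l\|_\lambda\le C\lambda\exp_{>b}(27r^2)$. Then (3) bounds the $\lambda$th moment of the error of their average. This moment is the expectation of a polynomial of degree $2\lambda$ in the signs, so $2\lambda$-wise independence suffices. Lemma 4.1 with $U=\mathcal D\times\mathcal D$ completes the proof. ∎

### 6.2 Lower Bound

Let $B\ge2$ and $b\ge1$ satisfy $Bb\le d$ and $(2B)^b\le n/2$. Put $K=B^b$, $\alpha=r^2/b$ and

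$$
\rho=\left(\frac{\sinh\alpha}{B-1+\cosh\alpha}\right)^b<1 .
$$

**The model.** Let $e_1,\dots,e_B$ be the standard basis of $\mathbb R^B$. For $u\in[B]^b$ and $\sigma\in\{\pm1\}^b$, define
$$
k(u,\sigma)=\frac r{\sqrt b}(\sigma_1e_{u_1},\dots,\sigma_be_{u_b}),\qquad q(u)=k(u,(1,\dots,1)).
$$
We pad these vectors with zeros, and treat scalar values as first coordinates. There are two kinds of tokens, at most $2n$ in total.

- A *data token* has some key $k(u,\sigma)$, value $+1$ or $-1$, and query $0$.
- A *query token* $(w,\varsigma)\in[B]^b\times\{\pm1\}$ has query $q(w)$, key $0$ and value $0$.

Let $o$ be the output of the head. When the current token is $(w,\cdot)$, the logit of $(w',\varsigma)$ is
$$
\varsigma o-4\log n\cdot|\{i:w_i\ne w_i'\}|,
$$
and each data token has logit $-4\log n$. Include the one-hot encodings of $w_1,\dots,w_b$ in the embedding of a query token. All tokenwise maps are then affine, with Lipschitz constant $\operatorname{polylog}n$. So the model is regular.

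**The prompt.** Let $y\in\{\pm1\}^{[B]^b}$. For every $(u,\sigma)$, take the data token with key $k(u,\sigma)$ and value $y_u\prod_i\sigma_i$. Repeat this list $N=\lfloor n/(2(2B)^b)\rfloor$ times. The resulting prompt has length $n_0\in[n/4,n/2]$.

We have $\langle k(u,\sigma),q(w)\rangle=\alpha\sum_i\sigma_i\mathbf 1[u_i=w_i]$. The contribution of the prompt to the numerator of (1) at $q(w)$ is therefore
$$
N\sum_uy_u\prod_{i=1}^b\ \sum_{\sigma_i=\pm1}\sigma_ie^{\alpha\sigma_i\mathbf 1[u_i=w_i]}=Ny_w(2\sinh\alpha)^b .
$$
Its contribution to the denominator is $N(2B-2+2\cosh\alpha)^b\ge n/4$.

Suppose that only query tokens follow the prompt. Each adds $0$ to the numerator and $1$ to the denominator. At a position $t>n_0$ holding $(w,\cdot)$, we obtain

$$
o=y_w\rho_t,\qquad\rho/5\le\rho_t\le\rho, \tag{12}
$$

where $\rho_t$ depends on neither $y$ nor $w$.

**Lemma 6.2.** *If $\rho\ge40/\sqrt n$ and $n$ is large, every $1/3$-faithful sampler for this model has space $\Omega(K)$.*

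*Proof.* In the INDEX problem, Alice holds $K$ bits $y$ and Bob holds an index $w$. Any one-way protocol in which Bob outputs $y_w$ with probability at least $0.6$ sends $\Omega(K)$ bits [KNR99].

Alice runs the sampler on the prompt for $y$ and sends its state. Bob supplies $(w,+1)$, requests $\lceil n/4\rceil$ tokens, and outputs the majority of their signs.

Under the true model, each step leaves the set $\{(w,\pm1)\}$ with probability $O(n^{-3})$. Conditioned on never leaving it, the signs are independent. By (12), their means are $y_w\tanh\rho_t$, and $\tanh\rho_t\ge\rho/6$. By Hoeffding's inequality, the majority is wrong with probability at most $e^{-n\rho^2/288}<0.004$. With the sampler, Bob is therefore correct with probability at least $2/3-0.004-o(1)$. ∎

### 6.3 Putting it together

*Proof of Theorem 2.2.* The hypotheses of part 1 give $\lambda=n^{o(1)}$. For the lower bounds, take $B=\lfloor\log^{a-1}n\rfloor$. In both cases below $b=\Theta(\log n/\log\log n)$. Hence $Bb\le d$, and $C^b=n^{o(1)}$ for every constant $C$.

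**High temperature: $r^2=\log^\beta n$.** For the upper bound, take
$$b=\Big\lfloor\frac{\log n}{2(a-\beta)\log\log n}\Big\rfloor,\qquad M=\lceil n^\chi\rceil.$$
Then
$$
\binom{d+b}b\le\Big(\frac{e(d+b)}b\Big)^b=n^{\chi+o(1)},\qquad\exp_{>b}(27r^2)\le\Big(\frac{27er^2}b\Big)^b=n^{\chi-1/2+o(1)} .
$$
Lemma 6.1 gives a surrogate of rank $n^{\chi+o(1)}$ with $\eta^2n\le n^{\chi+o(1)}$. Apply Proposition 5.1.

For the lower bound, let $b$ be the largest integer with $(2\log^{a-\beta}n)^b\le\sqrt n/40$. Then $(2B)^b\le n/2$ and $\alpha\le1$, so
$$
\rho\ge\Big(\frac\alpha{2B}\Big)^b\ge(2\log^{a-\beta}n)^{-b}\ge\frac{40}{\sqrt n}.
$$
Since $K=B^b=n^{\chi-o(1)}$, Lemma 6.2 gives the claim.

**Low temperature: $r^2=c\log n$.** The upper bound is Theorem 2.1. For the lower bound we may assume $c\le1/2$, because decreasing the radius preserves regularity.

Let $b$ be the largest integer with $(8B)^b\le n^{1/2+c}/40$. Then $(2B)^b\le n/2$ and
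$$K=n^{1/2+c-o(1)}\ge n^c=e^{\alpha b}.$$
Thus $e^\alpha\le B$. Also $\alpha\ge1$, so $\sinh\alpha\ge e^\alpha/4$. It follows that $\rho\ge(e^\alpha/(8B))^b\ge40/\sqrt n$, and Lemma 6.2 applies. ∎

## 7 Proof of Theorem 2.3

Use the model of Section 6.2 with $r=1$ and $B=\lfloor\log^{a-1}n\rfloor$. Let $b$ be the largest integer with $(2B)^b\le n/2$. Then $K=n^{1-o(1)}$, $K\le n/4$ and $\rho\ge(2Bb)^{-b}\ge n^{-O(1)}$, where the implied constant depends on $a$. Let $S$ be the space of the sampler.

**Case 1: zero error.** After the prompt for $y$, the user goes through all $w$ in a fixed order. For each one it supplies $(w,+1)$ and requests one token.

By (12), the probability that the replies are $(w,\varsigma_w)$ for all $w$ has the form
$$\prod_w\frac{e^{\varsigma_wy_w\rho^{(w)}}}{N_w}.$$
Here $\rho^{(w)}>0$ and the normalizer $N_w$ are independent of $y$ and $\varsigma$, because changing the sign of $o$ only permutes the logits. As a matrix indexed by $(y,\varsigma)$, this is a tensor product of $K$ invertible $2\times2$ matrices. Its rank is $2^K$.

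The corresponding matrix for the sampler factors through the state after the prompt, so its rank is at most $2^S$. Hence $S\ge K$.

**Case 2: deterministic caches.** If $S<K$, two prompts $y\ne y'$ lead to the same state. Choose $w$ with $y_w\ne y'_w$, supply $(w,+1)$ and request one token. The sampler answers with the same law in both cases. The true probabilities of the reply $(w,+1)$ differ by at least $2\sinh(\rho/5)/4\ge\rho/10$. This exceeds $2n^{-C}$ for large $C$.

**Case 3: ReLU.** Allow data tokens of value $0$, and take $y\in\{0,1\}^{[B]^b}$ in the prompt. Let $z\in\{0,1\}^{[B]^b}$. After the prompt, for each $w$ in order, the user supplies a token with key $0$, value $0$ and query $z_wq(w)$. The values in the prompt sum to zero. So, by the calculation leading to (12), the first layer outputs $y_wz_w\rho_t$ at this position $t$.

The second layer has zero keys and queries. Its value is $0$ at positions $t\le n_0$. At later positions its value is the output of the first layer multiplied by $\rho/(5\rho_t)\le1$. At position $n_0+K$ it therefore outputs
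$$o'=\nu\langle y,z\rangle,\qquad \nu=\frac{\rho}{5(n_0+K)}.$$

Let $j$ be a mode of the binomial distribution with parameters $K$ and $1/4$. Give one fixed token the logit
$$
(o'-\nu(j-1))_+-2(o'-\nu j)_++(o'-\nu(j+1))_+=\nu\,\mathbf 1[\langle y,z\rangle=j],
$$
and give all other tokens logit $0$. The user now requests one token. The true model returns the fixed token with probability
$$
P(y,z)=1/|\Sigma|+\nu'\,\mathbf 1[\langle y,z\rangle=j],\qquad\text{where }\nu'\ge\nu/(4|\Sigma|)\ge n^{-O(1)} .
$$

Let $y$ and $z$ be uniform and independent. Then $\mathbb E(-1)^{\langle y,z\rangle}=2^{-K}$ and $\Pr[\langle y,z\rangle=j]\ge1/(K+1)$. Therefore
$$
\big|\mathbb E(-1)^{\langle y,z\rangle}P(y,z)\big|\ge\frac{\nu'}{K+1}-2^{-K}.
$$

Let $Q(y,z)$ be the corresponding probability for the sampler. Conditioning on the state after the prompt writes $Q$ as a sum of at most $2^S$ products $f(y)g(z)$, with $0\le f,g\le1$. The Hadamard matrix $((-1)^{\langle y,z\rangle})$ has operator norm $2^{K/2}$. Each product thus has correlation at most $2^{-K/2}$ with $(-1)^{\langle y,z\rangle}$, which is Lindsey's lemma (see [CG88]). Since $|P-Q|\le\delta$,
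$$
2^{S-K/2}\ge\frac{\nu'}{K+1}-2^{-K}-\delta .
$$
For $\delta=n^{-C}$ with $C$ large, this gives $S\ge K/2-O(\log n)$. ∎

## References

[AMS99] N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. *J. Comput. Syst. Sci.* 58, 1999.

[CDW+21] B. Chen, T. Dao, E. Winsor, Z. Song, A. Rudra, C. Ré. Scatterbrain: Unifying sparse and low-rank attention. NeurIPS 2021.

[CFI+26a] J. Y. Chen, Y. Feng, P. Indyk, M. Kapralov, E. Kochetkova, B. Prokhorov. Towards tight bounds for streaming attention. arXiv:2606.07205.

[CFI+26b] J. Y. Chen, Y. Feng, P. Indyk, M. Kapralov, E. Kochetkova, B. Prokhorov. Attention under bounded key–query similarity: Space complexity and transformer anisotropy. arXiv:2610.35020.

[CG88] B. Chor, O. Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. *SIAM J. Comput.* 17, 1988.

[CLD+21] K. Choromanski et al. Rethinking attention with Performers. ICLR 2021.

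[Coh26] O. I. Cohen. Query-oblivious coresets for softmax attention: Improved bounds and efficient constructions. arXiv:2609.06327.

[DG80] P. D. Drummond, C. W. Gardiner. Generalised P-representations in quantum optics. *J. Phys. A* 13, 1980.

[Fre75] D. A. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3, 1975.

[HAP+26] L. Haverbeck, C. Amo Alonso, A. F. Posada-Moreno, S. Trimpe, M. Pavone. The risk of KV cache compression. arXiv:2607.01520.

[HO25] T. Haris, K. Onak. Compression barriers for autoregressive transformers. COLT 2025.

[KNR99] I. Kremer, N. Nisan, D. Ron. On randomized one-round communication complexity. *Comput. Complexity* 8, 1999.

[KSH+25] E. Kochetkova, K. Sheth, I. Han, A. Zandieh, M. Kapralov. Streaming attention approximation via discrepancy theory. NeurIPS 2025.

[LAK26] E. Liberty, A. Andoni, E. Kleiner. Nearly optimal attention coresets. arXiv:2605.05602.

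[LKM23] Y. Leviathan, M. Kalman, Y. Matias. Fast inference from transformers via speculative decoding. ICML 2023.

[NP05] Ş. Nacu, Y. Peres. Fast simulation of new coins from old. *Ann. Appl. Probab.* 15, 2005.

[RR07] A. Rahimi, B. Recht. Random features for large-scale kernel machines. NeurIPS 2007.

[Ste89] L. A. Stefanski. Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Comm. Statist. Theory Methods* 18, 1989.

[VSP+17] A. Vaswani et al. Attention is all you need. NeurIPS 2017.

[YSD+26] J. Yao et al. VeriCache: Turning lossy KV cache into lossless LLM inference. arXiv:2605.17613.

[ZYWK23] L. Zheng, J. Yuan, C. Wang, L. Kong. Efficient attention via control variates. ICLR 2023.
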